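# A short proof of Lyngsie's theorem on {0,1}-weightings of bridgeless bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyngsie proved that a connected bridgeless bipartite multigraph has a neighbour sum-distinguishing $\{0,1\}$-edge-weighting if and only if it is not an odd multi-cactus. We give a short, self-contained proof. It rests on one extremal choice: a largest connected set that avoids the closed neighbourhood of some vertex of degree at least 3.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Degrees count multiplicities, and two parallel edges form a cycle of length 2. A *weighting* of $G$ is a map $w:E(G)\to\{0,1\}$. The *sum* $w(v)$ of a vertex is the total weight of its incident edges. An edge $uv$ is a *conflict* if $w(u)=w(v)$, and $w$ is *proper* if it has no conflict. A graph is *good* if it has a proper weighting, and *bad* otherwise.

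An *odd multi-cactus* is obtained as follows. Take cycles with lengths in $\{6,10,14,\dots\}$, each with its edges coloured alternately red and green. Starting from one of them, attach the others one at a time by identifying a green edge of the new cycle with an existing green edge. We call these the *pasted cycles*. Finally, add any number of green parallel copies of green edges. Two vertices joined by one or more green edges also form an odd multi-cactus. Every odd multi-cactus other than $K_2$ is connected, bipartite and bridgeless.

**Theorem 1** (Lyngsie [4, Theorem 3]). *A connected bridgeless bipartite graph is bad if and only if it is an odd multi-cactus.*

### Previous work

Lu [2] proved that 2-connected, 3-edge-connected simple bipartite graphs are good. Thomassen, Wu and Zhang [7] proved that odd multi-cacti are the only connected bipartite obstructions for the weights $\{1,2\}$. Madarasi and Szeidemann [6] recently extended that result to all distinct real weights $a,b$ with $ab(a+b)\ne0$, a condition that excludes $\{0,1\}$. The paper [4] also contains a separate recursive description of the bad trees. Madarasi [5] has since characterised those trees directly, and we do not treat them here.

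To my knowledge, Lyngsie's is the only previous proof of Theorem 1. It uses three lemmas on weightings of odd multi-cacti and an edge-deletion lemma from [7] that has an exceptional case. It suppresses paths, passes to an endblock, and then passes to a smallest piece cut off by two adjacent vertices. Showing that all vertices of this piece have degree 3 takes two cases, with three and five subcases. The main remaining cubic case is then referred to the proof in [7].

### What is new

We prove Theorem 1 in full, including parallel edges, without using any outside result. The new part is Section 3. There, one extremal choice splits the graph into a connected set $K$, a complete bipartite graph, and some short paths. A spanning tree of $K$ takes care of all parities, and the rest can be weighted by hand. This replaces the edge-deletion lemma, the analysis of blocks and separating pairs, and the cubic argument of [7].

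Several ingredients are known.

- Lemma 2(a) is the classical $T$-join argument, and Lemma 2(b) is a special case of the completion lemma in [6].
- Giving weight 1 to all edges at one vertex, the treatment of even paths, and the two reductions in Section 4 follow [4, 7].
- The weighting of a cycle with doubled edges in Section 4 is a special case of a lemma in [6].
- Vertices whose closed neighbourhood does not disconnect the graph were used for edge-weightings in [3].
- Our extremal choice adapts a standard way of finding simplicial vertices and moplexes (compare [1]). A component is also maximised in [4], but only to avoid the exceptional case mentioned above.

## 2. Two lemmas

Throughout, $G$ is bipartite with classes $X$ and $Y$. For a vertex set $Z$, let $N(Z)$ be the set of vertices outside $Z$ with a neighbour in $Z$. A weighting *alternates* on a vertex set $U$ if all sums in $U\cap X$ have one parity and all sums in $U\cap Y$ have the other. In that case no edge inside $U$ is a conflict.

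**Lemma 2.** *Let $T$ be a tree contained in $G$, and fix the weights of all edges not in $T$.*

*(a) The parity of $\sum_{u\in V(T)}w(u)$ does not depend on the weights on $T$. Subject to this total, any prescribed parities of the sums on $V(T)$ can be obtained by weighting $T$.*

*(b) If $|V(T)|$ is odd, then $T$ can be weighted so that $w$ alternates on $V(T)$.*

*Proof.* (a) Each edge of $T$ is counted twice in the total. Root $T$ and work from the leaves upwards, weighting the edge from each vertex to its parent so that the vertex gets its prescribed parity. The root is then correct because the total is.

(b) The two alternating patterns have $|V(T)\cap X|$ and $|V(T)\cap Y|$ odd sums, respectively. These numbers have different parities, so (a) applies to one of the patterns. ∎

Call a vertex set $Z$ *light* if $|Z|$ is odd and the edges meeting $Z$ can be weighted so that

- no edge inside $Z$ is a conflict, and
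- for every edge $zp$ with $z\in Z$ and $p\notin Z$, the sum $w(z)$ is at most the total weight of the edges between $p$ and $Z$.

**Lemma 3.** *Suppose that $|V(G)|$ is even and $Z$ is light. Let $F$ be a set of edges of $G-Z$ that contains an edge at every vertex of $N(Z)$. If $G-Z-F$ is connected, then $G$ is good.*

*Proof.* Weight the edges meeting $Z$ as in the definition. Take a spanning tree $T$ of $G-Z-F$, give weight 1 to all edges of $G-Z$ not in $T$, and apply Lemma 2(b). There is no conflict inside $Z$ or inside $G-Z$. For an edge $zp$ with $z\in Z$ and $p\notin Z$, the edge of $F$ at $p$ ensures that $w(p)>w(z)$. ∎

## 3. The main step

**Proposition 4.** *Let $G$ be a connected bridgeless bipartite graph with at least three vertices. Suppose that*

*(i) deleting any two parallel edges disconnects $G$, and*

*(ii) there is no path of length 5 whose inner vertices all have degree 2.*

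*Then $G$ is good.*

*Proof.* Suppose that $G$ is bad. Lemma 2(b), applied to a spanning tree, shows that $|V(G)|$ is even. Also, $G$ is not a cycle: by (ii) it would be a 4-cycle, which has the proper weighting $1,1,0,0$.

A *branch vertex* is a vertex of degree at least 3. All other vertices have degree 2. A *thread* is a path of length at least 2 whose ends are branch vertices and whose inner vertices have degree 2. We allow the two ends to coincide, and then call the thread *closed*. By (ii), every thread has length 2, 3 or 4. The interior of a thread of even length is light, by the weights $0,0$ or $1,0,0,1$.

There is no closed thread. Indeed, suppose that one has interior $Z$ and end $p$. Its length is even, so $Z$ is light. An edge $e$ at $p$ outside the thread lies on a cycle, and this cycle avoids $Z$. So Lemma 3 applies with $F=\{e\}$, a contradiction.

In particular, every vertex has two distinct neighbours, since otherwise its edges would form a closed thread by (i). Hence every vertex has another vertex at distance 2.

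**The extremal choice.** Choose a largest set $K$ such that $G[K]$ is connected and some branch vertex lies outside $K\cup N(K)$. By the previous paragraph, such a set exists and is nonempty. Put $S=N(K)$, and let $R$ be the set of branch vertices outside $K\cup S$. Both $S$ and $R$ are nonempty, and $G[K\cup S]$ is connected.

*Every $r\in R$ is adjacent to every $s\in S$*, because otherwise $K\cup\{s\}$ would be a larger choice. So we may assume that $R\subseteq X$ and $S\subseteq Y$.

The vertices outside $K\cup S\cup R$ have degree 2 and have no neighbour in $K$. A vertex of $S$ adjacent to one of them is a branch vertex, as it also has neighbours in $K$ and in $R$. These remaining vertices therefore form the interiors of threads with ends in $R\cup S$. Call these threads *outer*. An outer thread with both ends in $R$, or both in $S$, has even length. An outer thread from $R$ to $S$ has length 3, and we call it a *leg*.

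There are no parallel edges between $R$ and $S$. To see this, let $r\in R$. Each of the at least three edges at $r$ leads, directly or along its own outer thread, into the connected set $K\cup S\cup(R\setminus\{r\})$. So deleting two edges from $r$ to $S$ leaves $G$ connected, and by (i) they are not parallel.

Fix a vertex $s\in S$ for the rest of the proof.

**Step 1. No outer thread has both ends in $R$.**

Suppose that one has ends $p,q\in R$ and interior $Z$. Choose an edge $e\ne ps$ at $p$ and an edge $f\ne qs$ at $q$, both outside this thread. In $G-Z-\{e,f\}$, every vertex of $R$ is still adjacent to $s$. So this graph is connected unless $e$ and $f$ are the two end edges of a second outer thread.

By Lemma 3, this exception must occur for every choice of $e$ and $f$. Hence $p$ and $q$ have degree 3, and the two threads form a cycle $C$ that is joined to $H=G-V(C)$ only by $ps$ and $qs$. The graph $H$ is connected and has an even number of vertices.

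Let $H-s$ have $c$ components. Take a spanning tree $T$ of $H$ with exactly one edge from $s$ to each of them. Since $G$ is bridgeless, $s$ is also incident with at least $c$ edges of $H$ not in $T$.

Give weight 1 to the three edges at $p$, and weight 0 to the edges of $H$ not in $T$. Apply Lemma 2(b) to the spanning tree of $G-p$ formed by $T$, the edge $sq$ and the path $C-p$. The neighbours of $p$ on $C$ have degree 2, so the only possible conflict is $ps$. As $G$ is bad, $w(s)=3$.

Now reweight $H$, keeping all other weights. Give weight 1 to the edges of $H$ not in $T$, and weight $T$ so that every sum on $V(H)$ has the opposite parity to before. Lemma 2(a) allows this, because $|V(H)|$ is even and the total of these sums is still congruent to $w(ps)+w(qs)$ modulo 2.

There is still no conflict inside $H$ or $C$. The edges of $H$ contributed at most $c$ to $w(s)$ before, and they contribute at least $c$ now. So $w(s)$ is at least 3 and is even. It therefore exceeds $w(p)$ and $w(q)$, and the weighting is proper, a contradiction.

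**Step 2. All outer threads are legs, and if $|R|\ge2$ then $|S|\ge3$.**

If either assertion fails, we find a light set $Z$ as follows.

- If an outer thread has both ends in $S$, let $Z$ be its interior.
- If $|R|\ge2$ and $|S|\le2$, let $Z$ consist of one vertex $r\in R$ and the interiors of all its legs. By Step 1, $r$ has at least one leg, ending at $p$, say. Write $S=\{p,q\}$, where possibly $q=p$. Weight each leg of $r$ with $0,0,1$, starting from $r$. Give $rq$ weight 1, and give $rp$ weight 0 if $p\neq q$. Then $r$ has sum 1, and the inner vertices of each leg have sums $0,1$ in order from $r$. Each vertex of $S$ receives weight at least 1 from $Z$, so $Z$ is light.

In both cases $Z$ is the vertex set of a component of $G-S$, we have $|N(Z)|\le2$, and there is a vertex $v\in R\setminus Z$. Let $F$ consist of the one or two edges from $v$ to $N(Z)$. The vertex $v$ has a further edge, which by Step 1 leads to $S$ directly or along a leg. So $G-Z-F$ is connected, and Lemma 3 gives a contradiction.

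**Step 3. A proper weighting.**

Let $v$ be a vertex of largest degree in $R$, and let $k\ge3$ be its degree. Form a spanning tree $T$ of $G-v$ from

- a spanning tree of $G[K]$, and one edge from each vertex of $S$ to $K$;
- for each $r\in R\setminus\{v\}$, the edge $rs$ and the first two edges of each leg starting at $r$;
- the last two edges of each leg starting at $v$.

Give weight 1 to the edges at $v$ and weight 0 to all other edges not in $T$, and apply Lemma 2(b). Then $w(v)=k$, and $w$ alternates on $V(G)\setminus\{v\}$.

The last edge of every leg has weight 0. For a leg not starting at $v$, this holds because that edge is not in $T$. For a leg starting at $v$, it holds because the first edge has weight 1 and the two inner vertices have sums of different parity.

Thus a vertex of $S\setminus\{s\}$ receives weight only from its edge to $v$ and its tree edge to $K$. The neighbours of $v$ outside $S$ have degree 2. So every neighbour of $v$ other than $s$ has sum at most 2. As $G$ is bad, $w(s)=k$.

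It follows that at least $k-2$ edges $rs$ with $r\in R\setminus\{v\}$ have weight 1. In particular $|R|\ge2$, so $|S|\ge3$ by Step 2. If $k=3$, then there are no legs, by the choice of $v$. Such a vertex $r$ then has sum 1 while $w(s)=3$, contrary to alternation. Hence $k\ge4$, and there are two such vertices $r_1,r_2$.

Choose distinct $s_1,s_2\in S\setminus\{s\}$. The path in $T$ from $s_1$ to $s_2$ has its interior in $K$, so it forms a cycle with the path $s_1r_1sr_2s_2$. Exchange the weights 0 and 1 on this cycle. No sum changes parity, and $w(v)$ is still $k$. Now $w(s)=k-2$ and $w(s_1),w(s_2)\le3<k$, while the other neighbours of $v$ keep their sums. The weighting is proper, a contradiction. ∎

## 4. Proof of Theorem 1

We use two reductions.

**(R1)** Delete an edge that has a parallel edge.

**(R2)** Replace a path of length 5 whose inner vertices have degree 2 by a new edge between its ends, possibly parallel to an existing edge.

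**Lemma 5.** *If (R1) or (R2) turns $G$ into a good graph, then $G$ is good.*

*Proof.* For (R1), restore the edge with weight 0.

For (R2), take a proper weighting of the smaller graph. Let the new edge $xy$ have weight $\alpha$, and name its ends so that $w(x)>w(y)\ge\alpha$. Weight the path from $x$ to $y$ with
$$\alpha,\quad \beta,\quad 1-\alpha,\quad 1-\beta,\quad \alpha,$$
where $\beta=1$ if $w(y)=\alpha+1$, and $\beta=0$ otherwise. The old sums are unchanged. Weights two places apart differ, so consecutive inner vertices have different sums. The inner vertices next to $x$ and $y$ have sums $\alpha+\beta<w(x)$ and $\alpha+1-\beta\ne w(y)$. ∎

### Odd multi-cacti are bad

Apart from parallel copies, an odd multi-cactus is built from one green edge by successively adding *ears*. An ear is a path of length $4j+1\ge5$, coloured red, green, …, red, that joins the ends of an existing green edge.

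Suppose that $w$ is proper. We claim that the two end edges of every ear have equal weight, and prove this from the last ear backwards. Let $xy$ be a green edge of an ear $P$. The edges joining $x$ to $y$, and the later ears attached at $xy$, contribute equally to $w(x)$ and $w(y)$. So the two red edges of $P$ next to $xy$ have different weights. As $P$ has an even number of green edges, the claim follows for $P$.

By the claim, the two ends of the initial green edge have equal sums, a contradiction.

### Bad graphs are odd multi-cacti

We first note that reductions can *prune* an odd multi-cactus down to any one pasted cycle, or to all the pasted cycles through one green edge. Begin by deleting the parallel copies with (R1). The cycles are pasted in a tree-like way, so an unwanted cycle farthest from the retained ones meets the other cycles in only one green edge. Repeated use of (R2) turns the rest of this cycle into a parallel edge, which (R1) deletes. Repeat until no unwanted cycle is left.

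Now let $G$ be connected, bridgeless, bipartite and bad. We use induction on the number of edges. A single vertex is good, and if $G$ has two vertices then it is an odd multi-cactus. Otherwise, condition (i) or (ii) of Proposition 4 fails.

If (i) fails, take two parallel edges whose joint deletion leaves $G$ connected, and delete one of them. The other still lies on a cycle, and it can replace the deleted edge in any longer cycle, so no bridge arises. If (ii) fails, apply (R2). Either way we obtain a connected bridgeless bipartite graph $G'$ with fewer edges. It is bad by Lemma 5, so it is an odd multi-cactus by induction.

Thus $G$ arises from $G'$ by doubling an edge $e$ or by subdividing it four times.

**Case 1: $e$ is doubled.** If $e$ is green, then $G$ is an odd multi-cactus. The same holds if $e$ is red and $G'$ is a single cycle, since we may exchange the colours.

Otherwise $e$ is red, and its pasted cycle $C$ has a green edge $g$ that has a parallel copy or lies on another pasted cycle. Prune everything outside $C$, except for the copy of $e$ and one edge parallel to $g$. This reduces $G$ to the cycle $C$ with $e$ and $g$ doubled.

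Give each of the two doubled edges total weight 2. Weight the other red edges alternately $0,1$, going around $C$ from $e$, and weight the other green edges alternately $0,1$, going around from $g$. Total weights two places apart on $C$ now differ, so the weighting is proper. By Lemma 5, $G$ is good, a contradiction.

**Case 2: $e=xy$ is subdivided.** If $e$ has a parallel edge, then the subdivision pastes a 6-cycle on that green edge. If $e$ has no parallel edge and lies on only one pasted cycle, then the subdivision lengthens that cycle by 4. In both situations $G$ is an odd multi-cactus.

Otherwise $e$ lies on at least two pasted cycles. Pruning all the other cycles and all parallel copies reduces $G$ to a graph $\Theta$ formed by at least three internally disjoint $x$–$y$ paths, each of odd length at least 5. Then $\Theta-x$ is a tree with an odd number of vertices. Give weight 1 to all edges at $x$ and apply Lemma 2(b). The weighting is proper, because $w(x)\ge3$ and all neighbours of $x$ have degree 2. By Lemma 5, $G$ is good, a contradiction.

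This proves Theorem 1. ∎
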